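\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\sm}{\setminus}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\title[Non-smoothable surfaces via Alexander polynomial one knots]
{Non-smoothable surfaces in the 4-sphere via Alexander polynomial one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
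We give a short proof of Conway and Galvin's theorem that $S^4$ contains non-smoothable surfaces with knot group of order~$2$ in every non-orientable genus $h\geq 9$.
The same construction realises every odd non-singular symmetric bilinear form as the intersection form of the double branched cover of a surface with knot group of order~$2$.
\end{abstract}

\maketitle

\section{Introduction}

Knots with Alexander polynomial one give some of the most concrete examples of the gap between topological and smooth $4$-manifold topology.
By the work of Freedman, they all bound locally flat discs in the $4$-ball~\cite{FreedmanQuinn}, while Donaldson's theorem~\cite{Donaldson} prevents many of them from bounding smooth ones.
For closed surfaces, the corresponding phenomenon is the existence of \emph{non-smoothable} surfaces: locally flat surfaces that no isotopy carries to a smooth surface.
Examples in $S^2\times S^2$ and $\mathbb{C}P^2$ date back to Kuga and Rudolph~\cite{Kuga,Rudolph}.
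The case of the $4$-sphere, Question~4.32 in~\cite{K3}, was settled only recently by Conway and Galvin~\cite[Theorem~1.1]{ConwayGalvin}.

\begin{theorem}[Conway--Galvin]
\label{thm:Main}
For each $h\geq 9$, the $4$-sphere contains a non-smoothable surface of non-orientable genus $h$ whose complement has fundamental group of order~$2$.
\end{theorem}

This article gives a short proof of Theorem~\ref{thm:Main}.
We start from a standard spanning surface for the unknot, and trade one explicit once-punctured torus in it for a Freedman disc.

Varying the torus gives a more general result.
As in~\cite{ConwayGalvin}, call a closed non-orientable surface $F\subset S^4$ a \emph{$\Z_2$-surface} if $\pi_1(S^4\sm F)\cong\Z_2$, and write $Q_{\Sigma_2(F)}$ for the intersection form of its double branched cover $\Sigma_2(F)$.

\begin{theorem}
\label{thm:AllForms}
For every odd non-singular symmetric bilinear form $b$ over $\Z$, there is a $\Z_2$-surface $F\subset S^4$ with $Q_{\Sigma_2(F)}\cong b$.
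Its non-orientable genus is the rank of $b$.
\end{theorem}

This extends~\cite[Theorem~1.2]{ConwayGalvin}, which treats the forms $b'\oplus(1)$ with $b'$ even and definite.

\subsection{Further context and comparisons}

Three ingredients of our proof come from~\cite{ConwayGalvin}: the use of Donaldson's theorem on $\Sigma_2(F)$, the target form $E_8\oplus(1)^{\oplus h-8}$, and the plan of realising this form stably and then removing a hyperbolic summand.
Conway and Galvin carry out this plan over $\Z[\Z_2]$, in the exterior of the surface.
They construct a stable isometry of hermitian forms using Hambleton--Riehm pullbacks, Nikulin's classification, Eichler's criterion and a lifting argument for $O_4^+(2)$.
They then apply the sphere embedding theorem and the topological Poincar\'e conjecture, and identify $Q_{\Sigma_2(F)}$ by means of Kneser neighbours.
We instead remove the hyperbolic summand from the surface itself.
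The ambient manifold is then $S^4$ throughout, and the algebra needed for Theorem~\ref{thm:Main} is a calculation with two integral vectors.
Freedman's work enters only through the existence of a single slice disc.

Replacing a subsurface by a Freedman disc is an idea of Rudolph~\cite{Rudolph}.
It was developed as a tool for bounding the topological slice genus in~\cite{Feller,BFLL}, and Feller and Lewark showed that it yields orientable surfaces with cyclic knot group~\cite{FellerLewark}.
The closest precedent for our construction is due to Feller and Golla, who apply it to a once-punctured torus in a non-orientable spanning surface for a torus knot~\cite[Theorem~1.3]{FellerGolla}.
Applying Donaldson's theorem to branched covers of Alexander polynomial one knots is also classical; see e.g.~\cite{CochranGompf}.
What we add is the observation that the operation is already useful for spanning surfaces of the \emph{unknot}, where the position of the torus controls the intersection form of the resulting branched cover.

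\subsection{Outline of the proof}

Let $S\subset S^3$ be a non-orientable spanning surface for the unknot, with Gordon--Litherland form $G_S$.
Suppose that $G_S$ is hyperbolic on a once-punctured torus $T\subset S$.
Then $\partial T$ has Alexander polynomial one.
Remove $T$, cap off $\partial T$ with a Freedman disc on one side of $S^3\subset S^4$, and cap off $\partial S$ with a standard disc on the other side.
Proposition~\ref{prop:Trade} shows that the result is a $\Z_2$-surface $F$ with
\[
Q_{\Sigma_2(F)}\cong H_1(T)^\perp\subset (H_1(S),G_S).
\]
We take $S$ to be the boundary connected sum of $h$ M\"obius bands and a standard once-punctured torus, so that $G_S\cong(1)^{\oplus h}\oplus\bsm 0&1\\1&0\esm$.
We then find a torus $T$ carrying the classes
\[
(\underbrace{1,\dots,1}_{8},0,\dots,0\,;\,2,-2)
\quad\text{and}\quad
(\underbrace{0,\dots,0}_{7},1,1,0,\dots,0\,;\,0,0),
\]
and calculate their orthogonal complement.
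This gives a direct proof of the following case of Theorem~\ref{thm:AllForms}.

\begin{theorem}
\label{thm:E8}
For each $h\geq 9$, there is a $\Z_2$-surface $F\subset S^4$ of non-orientable genus $h$ such that $\Sigma_2(F)$ is simply-connected and $Q_{\Sigma_2(F)}\cong E_8\oplus(1)^{\oplus h-8}$.
\end{theorem}

Theorem~\ref{thm:Main} follows as in~\cite{ConwayGalvin}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $F$ be as in Theorem~\ref{thm:E8}.
If $F$ were isotopic to a smooth surface, then $\Sigma_2(F)$ would admit a smooth structure.
Donaldson's theorem~\cite{Donaldson} states that a positive definite intersection form of a closed, smooth, simply-connected $4$-manifold is diagonalisable over $\Z$.
But $E_8\oplus(1)^{\oplus h-8}$ is not diagonalisable, since its vectors of square one only span a subgroup of rank $h-8$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:AllForms} and the same argument, every odd, definite, non-diagonalisable non-singular form arises from a non-smoothable $\Z_2$-surface.
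This includes forms with no vectors of square one, such as the rank $12$ form $D_{12}^+$.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:GL} recalls the Gordon--Litherland form.
Section~\ref{sec:Trade} describes the effect of trading a torus for a disc.
Section~\ref{sec:Proof} proves Theorem~\ref{thm:E8}, which completes the proof of Theorem~\ref{thm:Main}.
Section~\ref{sec:AllForms} is only needed for Theorem~\ref{thm:AllForms}.

\subsection*{Conventions}
Surfaces are compact and connected.
They are smooth in $S^3$ and locally flat in $4$-manifolds, and isotopies are ambient.
Homology has integer coefficients unless indicated otherwise, and we often use the same symbol for an oriented curve and its homology class.
We write $\Hyp$ for the hyperbolic form $\bsm 0&1\\1&0\esm$, and view $D^4$ as the unit ball in $S^4=\R^4\cup\{\infty\}$.

\section{The Gordon--Litherland form}
\label{sec:GL}

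This section recalls how a surface in $S^3$ determines the intersection form of a double branched cover of $D^4$.

Let $S\subset S^3$ be a surface with non-empty boundary, orientable or not.
Given an oriented curve $\gamma\subset\Int S$, let $\tau\gamma$ be the $1$-cycle obtained by pushing $\gamma$ off $S$ in both normal directions.
The \emph{Gordon--Litherland form}~\cite{GordonLitherland} is the symmetric bilinear form on $H_1(S)$ given by
\[
G_S(\gamma,\gamma'):=\lk(\gamma,\tau\gamma').
\]
It restricts to $G_T$ on any subsurface $T\subset S$.
If $S$ is orientable with Seifert matrix $V$, then $G_S$ is represented by $V+V^t$.

\begin{lemma}
\label{lem:Alexander}
If $T\subset S^3$ is a once-punctured torus with $G_T\cong\Hyp$, then the knot $\partial T$ has Alexander polynomial one.
\end{lemma}

\begin{proof}
Choose a basis of $H_1(T)$ in which the Seifert matrix satisfies $V+V^t=\bsm 0&1\\1&0\esm$.
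The matrix $V-V^t$ represents the intersection form of $T$, so it equals $\pm\bsm 0&1\\-1&0\esm$.
Hence $V$ or $V^t$ equals $\bsm 0&1\\0&0\esm$, and $\det(V-sV^t)=s$.
\end{proof}

We will need the explicit form of Gordon and Litherland's isometry.

\begin{construction}
\label{con:PushIn}
Choose a smooth function $r\colon S\to(0,1]$ with $r^{-1}(1)=\partial S$ and with $1$ as a regular value.
Push $S$ radially into $D^4$ to obtain the surface
\[
S_r:=\{r(p)p \mid p\in S\}.
\]
Let $X_S$ be the double cover of $D^4$ branched along $S_r$, and fix a preimage $o\in X_S$ of the origin.
For an oriented simple closed curve $\gamma\subset\Int S$, the cone
\[
C_\gamma:=\{tp\mid p\in\gamma,\ 0\leq t\leq r(p)\}
\]
is a disc that meets $S_r$ exactly in its boundary.
It therefore has two lifts to $X_S$, and these have the same boundary.
Let $\Phi_S(\gamma)\in H_2(X_S)$ be the class of the lift containing $o$ minus the other lift.
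\end{construction}

\begin{theorem}[{\cite[Theorem~3 and its proof]{GordonLitherland}}]
\label{thm:GL}
The assignment $\gamma\mapsto\Phi_S(\gamma)$ induces an isometry
$\Phi_S\colon (H_1(S),G_S)\xrightarrow{\cong}(H_2(X_S),Q_{X_S})$.
\end{theorem}

\section{Trading a torus for a disc}
\label{sec:Trade}

This section builds a $\Z_2$-surface from a spanning surface for the unknot and a suitable torus in it.
The construction relies on the following theorem of Freedman.

\begin{theorem}[{\cite[Theorem~11.7B]{FreedmanQuinn}; see also~\cite{GaroufalidisTeichner}}]
\label{thm:Freedman}
Every knot with Alexander polynomial one bounds a locally flat disc $D\subset D^4$ with $\pi_1(D^4\sm D)\cong\Z$.
\end{theorem}

\begin{construction}
\label{con:Trade}
Let $S\subset S^3$ be a non-orientable surface whose boundary is the unknot $O$, and let $T\subset\Int S$ be a once-punctured torus with $G_T\cong\Hyp$.
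Set $J:=\partial T$ and $S':=S\sm\Int T$.
The surface $S'$ is connected and non-orientable, with boundary $J\cup O$.

Decompose $S^4$ into the ball $B$ of radius $\frac12$ about the origin, the shell $D^4\sm\Int B$, and the ball $B':=S^4\sm\Int D^4$.
Choose the function $r$ of Construction~\ref{con:PushIn} so that $\frac12$ is a regular value, $r<\frac12$ on $\Int T$, and $r>\frac12$ on $S\sm T$.
Then $S_r\cap B$ is a pushed-in copy of $T$, bounded by the knot $\frac12J\subset\partial B$.

By Lemma~\ref{lem:Alexander} and Theorem~\ref{thm:Freedman}, this knot bounds a locally flat disc $D\subset B$ with $\pi_1(B\sm D)\cong\Z$.
Let $\Delta\subset B'$ be the standard disc bounded by $O$, so that $\pi_1(B'\sm\Delta)\cong\Z$ as well.
Define a closed, non-orientable, locally flat surface by
\[
F:=D\cup\{r(p)p\mid p\in S'\}\cup\Delta\subset S^4.
\]
Its Euler characteristic is $\chi(S)-\chi(T)+2=4-b_1(S)$, so its non-orientable genus is $h:=b_1(S)-2$.
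\end{construction}

Since $G_T$ is non-singular, we may view $H_1(T)$ as an orthogonal summand of $(H_1(S),G_S)$.
Its orthogonal complement $H_1(T)^\perp$ has rank $h$.

\begin{proposition}
\label{prop:Trade}
The surface $F$ of Construction~\ref{con:Trade} is a $\Z_2$-surface.
Its double branched cover is simply-connected, and $Q_{\Sigma_2(F)}\cong H_1(T)^\perp$.
\end{proposition}

\begin{proof}
We begin with the knot group.

\begin{claim}
\label{claim:Group}
The group $\pi_1(S^4\sm F)$ has order $2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:Group}]
The radial segment $\{tp\mid \frac12\leq t\leq1\}$ meets $F$ once if $p\in S'$, and misses $F$ otherwise.
Let $U$ be the union of $B\sm D$ and those points of the open shell that are joined to $\partial B$ by a radial segment missing $F$.
Define $U'$ in the same way using $B'\sm\Delta$ and $\partial B'$.
These open sets cover $S^4\sm F$, and they deformation retract radially onto $B\sm D$ and $B'\sm\Delta$ respectively.
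Their intersection is
\[
U\cap U'\cong(S^3\sm S')\times(\tfrac12,1),
\]
which is connected by Alexander duality, since $H^2(S')=0$.
By the Seifert--van Kampen theorem, $\pi_1(S^4\sm F)$ is generated by the images of $\pi_1(U)\cong\Z$ and $\pi_1(U')\cong\Z$.

Choose a properly embedded arc in $S'$ from $J$ to $O$.
Extend it slightly at both ends and thicken it in the direction normal to $S'$.
The result is a disc that meets each of $J$ and $O$ transversely in one point, and whose boundary $\mu$ misses $S'$.
Thus $\mu$ has linking number $\pm1$ with both $J$ and $O$, and the loop $\frac34\mu\subset U\cap U'$ generates both $\pi_1(U)$ and $\pi_1(U')$.
It follows that $\pi_1(S^4\sm F)$ is cyclic.
Alexander duality now gives $\pi_1(S^4\sm F)\cong H_1(S^4\sm F)\cong H^2(F)\cong\Z_2$.
\end{proof}

By Claim~\ref{claim:Group}, the complement of the branch locus in $\Sigma_2(F)$ is the universal cover of $S^4\sm F$.
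Hence $\Sigma_2(F)$ is simply-connected.
As $\chi(\Sigma_2(F))=2\chi(S^4)-\chi(F)=h+2$, we deduce that $H_2(\Sigma_2(F))\cong\Z^h$.

The surfaces $F$ and $S_r$ coincide in the shell.
Let $W$ be the double cover of the shell branched along their common part, so that $W$ is a submanifold of both $\Sigma_2(F)$ and $X_S$.

\begin{claim}
\label{claim:Shell}
The intersection form of $W$ is non-singular and isometric to $H_1(T)^\perp$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:Shell}]
After rescaling $B$, its preimage in $X_S$ is the manifold $X_T$ associated to the function $2r|_T$.
Thus $X_S=X_T\cup_Y W$, where $Y$ is the double cover of $S^3$ branched along $J$.
Since $J$ has Alexander polynomial one, $Y$ is an integral homology sphere.
The Mayer--Vietoris sequence therefore gives an orthogonal decomposition
\[
H_2(X_S)=H_2(X_T)\oplus H_2(W).
\]
The form on $H_2(X_S)$ is non-singular because $\partial X_S\cong S^3$, so the same is true of both summands.

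For a curve $\gamma\subset\Int T$, the cone $C_\gamma$ lies in $B$, and $\Phi_S(\gamma)$ and $\Phi_T(\gamma)$ are represented by the same cycle.
By Theorem~\ref{thm:GL}, applied to $S$ and to $T$, the isometry $\Phi_S$ maps $H_1(T)$ onto $H_2(X_T)$.
It therefore maps $H_1(T)^\perp$ onto $H_2(W)$.
\end{proof}

The inclusion $W\subset\Sigma_2(F)$ induces a form-preserving map $i\colon H_2(W)\to H_2(\Sigma_2(F))$ between free abelian groups of rank $h$.
Since $\pm1=\det Q_W=(\det i)^2\det Q_{\Sigma_2(F)}$, the map $i$ is an isomorphism.
The proposition now follows from Claim~\ref{claim:Shell}.
\end{proof}

\section{Constructing non-smoothable surfaces}
\label{sec:Proof}

This section proves Theorem~\ref{thm:E8} by exhibiting a pair $(S,T)$ to which Proposition~\ref{prop:Trade} applies.
We first describe the spanning surface.

\begin{construction}
\label{con:Standard}
Fix $p,q\geq0$ with $h:=p+q\geq1$.
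Attach $h$ unknotted and unlinked bands side by side to a flat disc, each with a single half twist.
Label the feet of the $i$-th band by $i$ and $i'$, so that the feet occur around the disc in the order $1,1',\dots,h,h'$.
Let $e_i$ be the curve that runs over the $i$-th band from $i$ to $i'$ and returns through the disc.
It has Gordon--Litherland square $\pm1$, according to the handedness of the twist.
Choose the sign $+$ for the first $p$ bands and $-$ for the others.

Let $T_0$ be a standard torus in $S^3$ with an open disc removed.
Its meridian $x$ and longitude $y$, suitably oriented, form a basis in which $G_{T_0}=\bsm 0&1\\1&0\esm$.

Define $S_{p,q}$ to be the boundary connected sum of these two surfaces, placed in disjoint balls.
Its boundary is a connected sum of unknots, and hence is unknotted.
In the basis $e_1,\dots,e_h,x,y$ of $H_1(S_{p,q})$, we have
\[
G_{S_{p,q}}=(1)^{\oplus p}\oplus(-1)^{\oplus q}\oplus\Hyp.
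\]
We shrink $T_0$ slightly so that it lies in the interior of $S_{p,q}$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:E8}]
Fix $h\geq9$, and set $S:=S_{h,0}$ and $G:=G_S$.

\begin{claim}
\label{claim:Torus}
There is a once-punctured torus $T\subset\Int S$ such that $H_1(T)$ has basis
\[
\alpha:=e_1+\dots+e_8+2z \quad\text{and}\quad \beta:=e_8+e_9,
\qquad\text{where } z=\pm(x-y).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:Torus}]
Let $\delta$ be the simple closed curve formed by the cores of the first eight bands and the chords $1'2,\,2'3,\dots,7'8,\,8'1$ of the disc.
Let $\varepsilon$ be the simple closed curve formed by a parallel copy of the eighth core, the ninth core, and the chords $8'9$ and $9'8$.
Since the eighth band is half-twisted, both endpoints of the parallel copy can be placed just after those of the core.
The two curves then meet only at the crossing of the chords $8'1$ and $9'8$.
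They represent $e_1+\dots+e_8$ and $e_8+e_9$ respectively.
Both are two-sided, since each runs over an even number of bands.
A regular neighbourhood $N$ of $\delta\cup\varepsilon$ is therefore a once-punctured torus.

Join $N$ to $T_0$ by a band in $S$ to obtain an orientable genus two subsurface $P\subset\Int S$.
Orient $P$ so that its intersection pairing satisfies $\delta\cdot\varepsilon=1$.
Band summing $\varepsilon$ with a simple closed curve in $T_0$ of class $x-y$ gives a simple closed curve $\zeta\subset P$ of class $\varepsilon+z$, where $z=\pm(x-y)$.
Note that $\delta\cdot\zeta=1$ and $\varepsilon\cdot\zeta=0$.

Write $t_\gamma$ for the Dehn twist of $P$ along $\gamma$ that acts on homology by $w\mapsto w+(w\cdot\gamma)\gamma$.
The diffeomorphism $f:=t_\zeta^{2}\circ t_\varepsilon^{-2}$ satisfies
\[
f_*(\delta)=\delta-2\varepsilon+2\zeta=\alpha
\quad\text{and}\quad
f_*(\varepsilon)=\varepsilon=\beta.
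\]
Thus $T:=f(N)$ has the required property.
\end{proof}

Since $G(z,z)=-2$, we have
\[
G(\alpha,\alpha)=8-8=0,\qquad G(\alpha,\beta)=1,\qquad G(\beta,\beta)=2.
\]
In the basis $\alpha,\beta-\alpha$, the form $G_T$ is therefore $\Hyp$.
Proposition~\ref{prop:Trade} now provides a $\Z_2$-surface $F$ of non-orientable genus $h$, with $\Sigma_2(F)$ simply-connected and $Q_{\Sigma_2(F)}\cong H_1(T)^\perp$.

It remains to identify this form.
It is non-singular of rank $h$ and signature $h$, and so it is positive definite.
As $\alpha^\perp=\Z\alpha\oplus H_1(T)^\perp$, it is isometric to $\alpha^\perp/\Z\alpha$.
The vector $\alpha$ lies in the orthogonal summand $L_0$ spanned by $e_1,\dots,e_8,x,y$, whence
\[
H_1(T)^\perp\cong E\oplus(1)^{\oplus h-8},
\qquad\text{where } E:=(\alpha^\perp\cap L_0)/\Z\alpha.
\]
Every $w\in L_0$ satisfies $G(w,w)\equiv G(w,\alpha)\pmod 2$, since both sides are congruent to the sum of the $e_i$-coordinates of $w$.
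Hence $E$ is even.
It is also non-singular and positive definite of rank~$8$, and so $E\cong E_8$; see e.g.~\cite[Chapter~V]{Serre}.
\end{proof}

\begin{remark}
The description of $E_8$ as $\alpha^\perp/\Z\alpha$ for an isotropic vector $\alpha$ is classical; see e.g.~\cite[Chapter~26]{ConwaySloane}.
Only eight bands are needed for $\alpha$.
The ninth is used for the two-sided dual curve $\varepsilon$, and this is where the hypothesis $h\geq9$ enters.
\end{remark}

\section{Realising odd forms}
\label{sec:AllForms}

This section proves Theorem~\ref{thm:AllForms}.
We first choose a hyperbolic summand with the desired orthogonal complement, and then represent it by a torus.

Let $b$ be an odd non-singular form of rank $h=p+q$ and signature $p-q$.
Set $S:=S_{p,q}$, $L:=H_1(S)$ and $G:=G_S$.
The class
\[
c:=e_1+\dots+e_h
\]
is primitive and satisfies $[\partial S]=\pm2c$.
It is also \emph{characteristic}, meaning that $G(c,w)\equiv G(w,w)\pmod 2$ for all $w\in L$.
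Call $\alpha,\beta\in L$ a \emph{hyperbolic pair} if $G(\alpha,\alpha)=G(\beta,\beta)=0$ and $G(\alpha,\beta)=1$.

\begin{lemma}
\label{lem:Pair}
There is a hyperbolic pair $\alpha,\beta\in L$ such that $\langle\alpha,\beta\rangle^\perp\cong b$ and $\alpha,\beta,c$ form part of a basis of $L$.
\end{lemma}

\begin{proof}
If $h=1$, take the pair $x,y$.
Assume that $h\geq2$.
Odd indefinite non-singular forms are classified by their rank and signature~\cite[Chapter~V]{Serre}, so $G\cong b\oplus\Hyp$.
Thus there is a hyperbolic pair $\alpha,\beta$ with $\Lambda:=\langle\alpha,\beta\rangle^\perp\cong b$.

Write $c=v+m\alpha+n\beta$ with $v\in\Lambda$.
Since $v$ is characteristic in the odd form $\Lambda$, it is not divisible by $2$.
Hence $v=dv_1$ for some odd $d\geq1$ and some basis $v_1,\dots,v_h$ of $\Lambda$.
Set $w:=2v_2$.
A direct calculation shows that the Eichler transformation
\[
u+k\alpha+\ell\beta\;\longmapsto\;
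(u+kw)+k\alpha+\big(\ell-G(u,w)-\tfrac k2G(w,w)\big)\beta
\qquad(u\in\Lambda)
\]
is an isometry of $L$.
It sends $c$ to a vector $v'+m\alpha+n'\beta$, where $v'=dv_1+2mv_2$ is $d':=\gcd(d,m)$ times a primitive vector.
As $d'$ divides $m$ and the image of $c$ is primitive, we have $\gcd(d',n')=1$.

Repeat this step with the roles of $\alpha$ and $\beta$ exchanged.
The composite is an isometry $\theta$ of $L$ such that the $\Lambda$-component of $\theta(c)$ is primitive.
Thus $\alpha,\beta,\theta(c)$ form part of a basis, and $\theta^{-1}(\alpha),\theta^{-1}(\beta)$ is the required pair.
\end{proof}

To represent this pair by curves, we use the following result of McCarthy--Pinkall and Gadgil--Pancholi.

\begin{theorem}[{\cite[Theorem~1]{McCarthyPinkall}, \cite{GadgilPancholi}}]
\label{thm:MCG}
Let $M$ be a closed non-orientable surface.
An automorphism of $H_1(M)$ is induced by a homeomorphism of $M$ if it preserves the mod $2$ intersection pairing.
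\end{theorem}

\begin{lemma}
\label{lem:Realise}
If $\alpha,\beta\in L$ is a hyperbolic pair such that $\alpha,\beta,c$ form part of a basis, then there is a once-punctured torus $T\subset\Int S$ such that $H_1(T)$ has basis $\alpha,\beta$.
\end{lemma}

\begin{proof}
We first construct an automorphism $\varphi$ of $L$ that preserves $G$ mod $2$ and sends $x,y,c$ to $\alpha,\beta,c$.
The orthogonal complements of $\langle x,y\rangle$ and $\langle\alpha,\beta\rangle$ are odd and non-singular of rank $h$, so their mod $2$ reductions both have orthonormal bases.
Hence some isometry of $L/2L$ sends $x,y$ to $\alpha,\beta$.
It fixes $c$, which is the only characteristic element of $L/2L$.
Extend $x,y,c$ and $\alpha,\beta,c$ to bases of $L$.
With respect to these two bases, the isometry has a matrix $\bsm I_3&*\\0&A\esm$ with $A\in GL_{h-1}(\Z_2)$.
As $A$ is a product of elementary matrices, it lifts to $GL_{h-1}(\Z)$.
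We can therefore lift the whole matrix to an invertible integral matrix of the same block form, and this defines $\varphi$.

Abstractly cap off $S$ with a disc $Z$ to obtain a closed surface $M$, so that $H_1(M)=L/\langle2c\rangle$.
Evaluating on $e_1,\dots,e_h,x,y$ shows that the mod $2$ intersection pairing of $M$ is the reduction of $G$.
By Theorem~\ref{thm:MCG}, the automorphism of $H_1(M)$ induced by $\varphi$ is realised by a homeomorphism, which we may take to be a diffeomorphism.
Apply it to the curves $x$ and $y$, and isotope the result off $Z$.
We obtain two-sided simple closed curves $\gamma_1,\gamma_2\subset\Int S$ that meet transversely once and represent $\alpha+2kc$ and $\beta+2\ell c$ for some $k,\ell\in\Z$.

It remains to arrange that $k=\ell=0$.
Take a thin annulus running alongside $\gamma_2$, and enlarge it by a finger in $M\sm(\gamma_1\cup\gamma_2)$ until it contains $Z$ in its interior.
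This annulus misses $\gamma_2$ and is crossed once by $\gamma_1$.
Its two boundary curves lie in $S$ and, when they are oriented in parallel, their classes differ by $\pm[\partial S]=\pm2c$.
Opposite Dehn twists along these curves thus define a diffeomorphism of $S$ that fixes $\gamma_2$ and changes the class of $\gamma_1$ by $\pm2c$.
A suitable power of this diffeomorphism makes $k=0$.
Exchanging the roles of the curves, we then make $\ell=0$.
Take $T$ to be a regular neighbourhood of $\gamma_1\cup\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AllForms}]
Lemmas~\ref{lem:Pair} and~\ref{lem:Realise} give a once-punctured torus $T\subset\Int S_{p,q}$ with $G_T\cong\Hyp$ and $H_1(T)^\perp\cong b$.
By Proposition~\ref{prop:Trade}, the associated surface $F$ is a $\Z_2$-surface of non-orientable genus $h$ with $Q_{\Sigma_2(F)}\cong b$.
\end{proof}

\end{document}
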